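\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Seshadri constants on \'etale covers]{Seshadri constants on \'etale covers and degrees of subvarieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Seshadri constants of an ample divisor on a projective variety with large \'etale fundamental group become arbitrarily large on finite \'etale covers, in any characteristic and with any singularities. This settles in general a problem of Hwang that was known for complex manifolds. We also bound from below the Seshadri constant at an arbitrary point of a smooth variety, in terms of the degrees of the subvarieties through the point and an upper bound for the canonical class.
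\end{abstract}

\maketitle

\section{Introduction}
All varieties below are integral and defined over an algebraically closed field, whose characteristic is arbitrary unless we say otherwise.

The local positivity of an ample divisor $L$ at a point $x$ of a projective variety is measured by Demailly's Seshadri constant \cite{Dem92}
\[\eps(L;x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},\]
where $C$ runs over the integral curves through $x$. Every subvariety $W\ni x$ of dimension $e>0$ satisfies
\begin{equation}\label{upper}
\eps(L;x)^e\mult_xW\leq L^e\cdot W
\end{equation}
(see \cite[Proposition 5.1.9]{Laz04}). So a subvariety of small degree forces the Seshadri constant to be small. Ein, K\"uchle and Lazarsfeld proved a converse at very general points.

\begin{thm}[{\cite[Theorem 3.1]{EKL95}}]\label{ekl}
Let $L$ be an ample divisor on a complex projective variety $X$, and let $\alpha>0$. Assume that $L^e\cdot W\geq(e\alpha)^e$ for every subvariety $W$ of dimension $e>0$ through a very general point. Then $\eps(L;x)\geq\alpha$ for very general $x\in X$.
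\end{thm}

By Miranda's examples \cite[Example 5.2.1]{Laz04}, this fails at special points.

One way to make the degrees of all subvarieties large is to pass to \'etale covers. Following Koll\'ar \cite{Kol95}, we say that $X$ has \emph{large \'etale fundamental group} if $\pi_1(Z^\nu)\to\pi_1(X)$ has infinite image for every positive-dimensional subvariety $Z$, where $Z^\nu$ is the normalization. Hwang asked whether the Seshadri constants of such a variety grow without bound on its covers, at all points at once (see \cite{DD19}). For complex manifolds the answer is due to G.~Di Cerbo and L.~F.~Di Cerbo.

\begin{thm}[\cite{DD19}]\label{dd}
Let $X$ be a smooth complex projective variety with large \'etale fundamental group, and let $L$ be ample. For every $R>0$ there is a finite \'etale cover $\pi\colon Y\to X$ with $\eps(\pi^*L;y)\geq R$ for all $y\in Y$.
\end{thm}

Hwang's problem makes sense over any field, but the usual tools are missing in characteristic $p$. The differentiation argument behind Theorem \ref{ekl} needs generic smoothness. Vanishing theorems fail, and so does the theorem of Angehrn and Siu \cite{AS95}, already on surfaces \cite{GZZ22}. Musta\c{t}\u{a} and Schwede \cite{MS14} and Murayama \cite{Mur18} showed that large Seshadri constants still produce sections of adjoint divisors. The general lower bounds that we know of, however, concern surfaces and threefolds (see \cite{Mur18, Ros26}).

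Our main theorem solves the problem in every characteristic. It allows arbitrary singularities, and it applies to any closed set of points.

\begin{thm}\label{main}
Let $X$ be a projective variety, $L$ an ample divisor and $S\subseteq X$ a non-empty closed subset. The following are equivalent:
\begin{enumerate}
\item $\pi_1(Z^\nu)\to\pi_1(X)$ has infinite image for every positive-dimensional subvariety $Z$ which meets $S$,
\item for every $R>0$ there is a finite \'etale cover $\pi\colon Y\to X$ such that $\eps(\pi^*L;y)\geq R$ for all $y\in\pi^{-1}(S)$.
\end{enumerate}
\end{thm}

The case $S=X$ has the following consequence.

\begin{cor}\label{virtual}
Let $X$ be a smooth projective variety with large \'etale fundamental group, $L$ an ample divisor and $s\geq0$ an integer. Then there is a finite \'etale cover $\pi\colon Y\to X$ such that $K_Y+\pi^*L$ is very ample and separates $s$-jets at every point.
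\end{cor}

We next turn to the rate of growth. Let
\[\delta(L;x)=\min\{L^{\dim W}\cdot W\mid W\ni x\text{ a subvariety},\ \dim W>0\}.\]

\begin{thm}\label{rate}
Let $X$ be a projective variety of dimension $n$ and $L$ an ample divisor. There is a number $c>0$, depending only on $X$ and $L$, such that
\[\eps(\pi^*L;y)\geq c\,\delta(\pi^*L;y)^{1/n}\]
for every finite \'etale morphism $\pi\colon Y\to X$ and every $y\in Y$.
\end{thm}

For smooth varieties the estimate is uniform. An upper bound for the canonical class is enough to obtain a form of Theorem \ref{ekl} at every point and in every characteristic.

\begin{thm}\label{uniform}
Put $C_n=(6n(n+1))^n$. Assume that
\begin{enumerate}
\item $X$ is a smooth projective variety of dimension $n$,
\item $L$ is an ample $\bQ$-divisor on $X$,
\item $a\geq0$ is a real number such that $aL-K_X$ is nef.
\end{enumerate}
Let $x\in X$ and $\eps=\eps(L;x)$. Then there is a subvariety $W\ni x$ of dimension $e>0$ with
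\[L^e\cdot W\leq C_n\,\eps^e(1+a\eps)^{n-e}.\]
\end{thm}

\begin{cor}\label{as}
Let $X$ be a smooth projective variety of dimension $n$, $L$ an ample divisor and $x\in X$.
\begin{enumerate}
\item If $-K_X$ is nef, then $\gamma/C_n\leq\eps(L;x)\leq\gamma$, where $\gamma$ is the minimum of $(L^e\cdot W)^{1/e}$ over the subvarieties $W\ni x$ of dimension $e>0$.
\item If $L-K_X$ is nef and $\delta(L;x)>C_n(n+s+1)^n$, then $K_X+L$ separates $s$-jets at $x$.
\end{enumerate}
\end{cor}

The proofs follow the zero estimates of \cite{EKL95} and \cite{ELN96}. We find a subvariety which is a component of two successive base loci, and bound its degree by intersection theory. Over $\mathbb C$, special points are treated in \cite{Dem93} and \cite{ELN96} under a positivity assumption on a twist of the whole tangent bundle. The new ingredient here is Lemma \ref{diff}, a substitute for differentiation which involves only the canonical class. It uses the trace of Frobenius in the manner of \cite{MS14} and \cite{Mus13}, together with the device of improving an optimal threshold, familiar from \cite{PS14}.

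\begin{remark}
The exponent $1/n$ in Theorem \ref{rate} cannot be increased. Let $(X,L)$ be a very general complex principally polarized abelian variety, and let $\pi\colon Y\to X$ be an isogeny of prime degree $d$. Then $\pi^*L$ has type $(1,\dots,1,d)$, so the integral class $(\pi^*L)^j/j!$ is primitive for $j<n$. By \cite{Mat58}, the class of a subvariety of codimension $j$ is a multiple of it. Hence $\delta(\pi^*L;y)\geq d$, while $\eps(\pi^*L;y)\leq(n!\,d)^{1/n}$ by \eqref{upper}.
\end{remark}

\begin{remark}
Corollary \ref{as}(2) is a theorem of Angehrn--Siu type, and in characteristic $p$ its assumption on $K_X$ cannot be dropped. For every $m$ there is a smooth surface with an ample divisor $A$ such that $K_X+mA$ has a base point \cite{GZZ22}, although $\delta(mA;x)\geq m$ for all $x$.
\end{remark}

\section{Preliminaries}
Our notation is that of \cite{Laz04}. Points are closed, curves are integral, and ample divisors are Cartier unless they are called $\bQ$-divisors.

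\subsection{Orders and multiplicities}
For a non-zero section $s$ of a line bundle, $\ord_xs$ is the largest $j$ such that $s$ lies in $\fm_x^j$ in a local trivialization. We have $\ord_x(ss')\geq\ord_xs+\ord_xs'$, with equality if $x$ is a smooth point.

For a curve $C$ we have $\mult_xC=\sum_P\ord_P(\fm_x)$, where $P$ runs over the points of $C^\nu$ above $x$. So a section $s$ of $L$ which does not vanish identically on $C$ satisfies
\begin{equation}\label{curve}
L\cdot C\geq\ord_xs\cdot\mult_xC.
\end{equation}
In particular, if $L$ is ample and globally generated, then $\eps(L;x)\geq1$ for all $x$.

\subsection{Seshadri constants and jets}
A divisor $L$ \emph{separates $s$-jets} at $x$ if $H^0(X,L)\to\OO_X(L)\otimes\OO_X/\fm_x^{s+1}$ is surjective. In this case $kL$ separates $ks$-jets at $x$ for all $k\geq1$. On the smooth locus, separation of $s$-jets is an open condition on $x$.

\begin{thm}[{\cite[5.1.17 and 5.1.19]{Laz04}, \cite{MS14}, \cite{Mur18}}]\label{jets}
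Let $L$ be an ample divisor on a projective variety $X$ of dimension $n$, and let $x$ be a smooth point.
\begin{enumerate}
\item $\eps(L;x)=\sup\{s/l\mid lL\text{ separates $s$-jets at }x\}$.
\item If $X$ is smooth and $\eps(L;x)>n+s$, then $K_X+L$ separates $s$-jets at $x$.
\item If $X$ is smooth and $\eps(L;y)>2n$ for all $y$, then $K_X+L$ is very ample.
\end{enumerate}
\end{thm}

\subsection{Covers}\label{covers}
A \emph{cover} of $X$ is a finite \'etale surjection $\pi\colon Y\to X$ with $Y$ connected. If $X$ is not normal, then $Y$ may be reducible; the definitions of $\eps$ and $\delta$ apply without change.

Let $Z\subseteq X$ be a subvariety. The irreducible components of $\pi^{-1}(Z)$ are birational to the connected components of $Z^\nu\times_XY$. Their degrees over $Z$ are therefore the sizes of the orbits of $\pi_1(Z^\nu)$ on a fibre of $\pi$.

\subsection{Volumes and moving parts}
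We need Fujita's approximation theorem in the following form, which holds in any characteristic.

\begin{thm}[{\cite[Theorem 3.3]{LM09}}]\label{fujita}
Let $D$ be a big Cartier divisor on a projective variety of dimension $n$, and let $\eta>0$. For every sufficiently large $m$, the image of $\mathrm{Sym}^kH^0(mD)\to H^0(kmD)$ has dimension at least $(\vol(D)-\eta)(km)^n/n!$ for all large $k$.
\end{thm}

The next lemma is a standard inequality of B\'ezout type.

\begin{lem}\label{bezout}
Let $H$ be an ample divisor on a projective variety $X$ of dimension $n$, and let $V\subseteq H^0(X,H)$ be a non-zero subspace with base ideal $\mathfrak b$. Let $f\colon Y\to X$ be the blow-up of $\mathfrak b$, with exceptional divisor $F$, and put $M=f^*H-F$. Let $W$ be an $e$-dimensional irreducible component of the base locus which meets the smooth locus of $X$. If every member of $V$ has multiplicity at least $b\geq0$ along $W$, then
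\[H^n-M^n\geq b^{n-e}\,H^e\cdot W.\]
\end{lem}
\begin{proof}
The divisors $f^*H$ and $M$ are nef, so
\[H^n-M^n=\sum_{i=0}^{n-1}(f^*H)^i\cdot M^{n-1-i}\cdot F\geq(f^*H)^e\cdot M^{n-1-e}\cdot F_W,\]
where $F_W$ is the part of the cycle $[F]$ whose components map onto $W$. Over the generic point of $W$ we have $M\sim-F$. Hence $f_*(M^{n-1-e}\cdot F_W)$ is $[W]$ times the Samuel multiplicity of $\mathfrak b\OO_{X,W}$ (see \cite[Section 4.3]{Ful98}). This ideal lies in the $\lceil b\rceil$-th power of the maximal ideal of a regular local ring of dimension $n-e$, so its multiplicity is at least $b^{n-e}$. The projection formula finishes the proof.
\end{proof}

\subsection{The trace of Frobenius}
Let $X$ be a normal variety of dimension $n$ in characteristic $p>0$, and let $q$ be a power of $p$. The Cartier operator on the smooth locus (see \cite[Section 1.3]{BK05}) extends to an additive map of sheaves
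\[\Tr\colon\OO_X((1-q)K_X)\to\OO_X,\qquad \Tr(f^q\theta)=f\Tr(\theta).\]
For a Cartier divisor $D$ it induces $\Tr\colon H^0((1-q)K_X+qD)\to H^0(D)$.

Let $z_1,\dots,z_n$ be coordinates at a smooth point $y$. For $0\leq i_1,\dots,i_n<q$, the trace of $z_1^{i_1}\cdots z_n^{i_n}(dz_1\wedge\dots\wedge dz_n)^{1-q}$ is $1$ if all exponents are $q-1$, and $0$ otherwise. Write $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $I$. It follows that for $h\notin\fm_y^{[q]}$ there is a local section $\theta$ with $\Tr(h\theta)(y)\neq0$. This value depends only on the $nq$-jet of $\theta$, since $\fm_y^{nq}\subseteq\fm_y^{[q]}$.

For the rest of this section the characteristic is again arbitrary. We fix a normal projective variety $X$ of dimension $n$, an ample divisor $L$, and rational numbers $a\geq0$ and $\beta>0$. We also fix a point $x\in X$, of embedding dimension $N$ and multiplicity $\mu$.

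\begin{definition}
A smooth point $y\in X$ is \emph{$(a,\beta)$-good} if
\begin{enumerate}
\item some section of a positive multiple of $aL-K_X$ does not vanish at $y$,
\item $\beta\,\eps(L;y)>n$.
\end{enumerate}
\end{definition}

\begin{lem}\label{trace}
Let $y\neq x$ be an $(a,\beta)$-good point. Let $l,r$ be positive integers such that $m=a+\beta+l/r$ is an integer, and let $0\neq u\in H^0(X,lL)$ satisfy $\ord_yu<r$. Then there is a section $s\in H^0(X,mL)$ with
\[s(y)\neq0\qquad\text{and}\qquad\ord_xs\geq\frac{\ord_xu}{r}-N.\]
\end{lem}
\begin{proof}
We may replace $(u,l,r)$ by $(u^k,kl,kr)$. So we can assume that $ra$ is an integer and that there is $g\in H^0(X,r(aL-K_X))$ with $g(y)\neq0$. By Theorem \ref{jets}(1), there are $l_0$ and $s_0$ such that $l_0L$ separates $s_0$-jets at $y$ and $\beta s_0>nl_0$.

Suppose first that the characteristic is $p>0$. Let $q$ be a large power of $p$, and write $q-1=jr+i$ with $0\leq i<r$. Put
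\[l_q=qm-j(l+ra)\geq q\beta.\]
Choose $l_1$ such that $\OO_X(l'L-i'K_X)$ is globally generated for all $l'\geq l_1$ and $0\leq i'<r$. Then $l_qL-iK_X$ separates $\lfloor(l_q-l_1)/l_0\rfloor s_0$-jets at $y$. For large $q$, it therefore separates $nq$-jets.

The section $u^jg^j$ has order less than $q$ at $y$, so it does not lie in $\fm_y^{[q]}$. Hence we can choose $\theta\in H^0(X,l_qL-iK_X)$ such that the trace $s$ of
\[u^jg^j\theta\in H^0(X,(1-q)K_X+qmL)\]
does not vanish at $y$.

It remains to estimate $\ord_xs$. A monomial of degree $d$ in $N$ generators of $\fm_x$ is divisible by the $q$-th power of a monomial of degree at least $d/q-N$. We apply this to $u^j\in\fm_x^{j\ord_xu}$. The rule $\Tr(f^q\,\cdot)=f\Tr(\cdot)$ gives
\[\ord_xs\geq\frac{j\ord_xu}{q}-N.\]
The right-hand side tends to $\ord_xu/r-N$ as $q\to\infty$, and the left-hand side is an integer. So the required bound holds for large $q$.

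Now suppose that the characteristic is zero, and put $b=\max\{0,\lceil\ord_xu/r-N\rceil\}$. Spread out $X$, $L$, $x$, $y$, $u$ and $g$ over a finitely generated subring of the ground field. After localizing this ring, the geometric fibres are normal varieties on which $x$ has embedding dimension at most $N$ and $y\neq x$ is a smooth point. We may also assume that on these fibres $\ord_yu<r$, $g(y)\neq0$, $\ord_xu$ does not drop, and $l_0L$ separates $s_0$-jets at $y$. Finally, we may assume that $H^0(\fm_x^b\otimes\OO_X(mL))$ commutes with base change. If all its elements vanished at $y$, the same would hold on a fibre of positive characteristic, contrary to the first case.
\end{proof}

\subsection{Base loci}
For $t>0$, let $B_t\subseteq X$ be the common zero set of all sections $s\in H^0(X,mL)$, $m\geq1$, with $\ord_xs\geq tm$. These closed sets increase with $t$. The following lemma says that sections of higher order at $x$ vanish along $B_t$ with a definite multiplicity.

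\begin{lem}\label{diff}
Let $T>t>0$, and let $y\in B_t\setminus\{x\}$ be an $(a,\beta)$-good point. If $0\neq s\in H^0(X,mL)$ and $\ord_xs\geq Tm$, then
\[\frac{\ord_ys}{m}\geq\frac{T-t}{N+(a+\beta)t}.\]
\end{lem}
\begin{proof}
Put
\[t_0=\sup\Big\{\frac{\ord_xs'}{m'}\ \Big|\ m'\geq1,\ s'\in H^0(X,m'L),\ s'(y)\neq0\Big\}.\]
Since $L$ is ample and $y\in B_t$, we have $0\leq t_0\leq t$. Let $c>0$ be any rational number with $c\ord_ys<m$. Choose a rational number $\alpha\geq0$ such that $m_1=a+\beta+c+\alpha$ is an integer.

Take any $s'\in H^0(X,m'L)$ with $s'(y)\neq0$. For sufficiently divisible $r$, the section
\[u=(s')^{r\alpha/m'}s^{rc/m}\in H^0(X,r(\alpha+c)L)\]
has $\ord_yu<r$. Lemma \ref{trace} gives a section of $m_1L$ which does not vanish at $y$ and has order at least $\ord_xu/r-N$ at $x$. By the definition of $t_0$,
\[(a+\beta+c+\alpha)\,t_0\geq\alpha\,\frac{\ord_xs'}{m'}+cT-N.\]
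When we take the supremum over $s'$, the terms with $\alpha$ cancel. Therefore
\[c(T-t)\leq c(T-t_0)\leq N+(a+\beta)t_0\leq N+(a+\beta)t.\]
This holds for every rational $c>0$ with $c\ord_ys<m$, which proves the lemma.
\end{proof}

We can now enlarge a curve of high multiplicity to a subvariety of small degree.

\begin{prop}\label{key}
Let $C\ni x$ be a curve, and put $\tau=L\cdot C/\mult_xC$. Assume that $C$ meets an open set $U$ which consists of $(a,\beta)$-good points. Then $C$ is contained in a subvariety $W$, of some dimension $e$, with
\[L^e\cdot W\leq2^n\mu\,\tau^e\big((n+1)(N+2\tau(a+\beta))\big)^{n-e}.\]
\end{prop}
\begin{proof}
Put $t_i=\tau(1+\frac{i+1}{n+1})$ for $0\leq i\leq n$. By \eqref{curve}, each $B_{t_i}$ contains $C$. Let $d_i$ be the largest dimension of an irreducible component of $B_{t_i}$ containing $C$. Since $1\leq d_0\leq\dots\leq d_n\leq n$, we have $d_i=d_{i+1}$ for some $i$. Write $e=d_i$, $t=t_i$ and $T=t_{i+1}\leq2\tau$. Let $W\supseteq C$ be an $e$-dimensional component of $B_t$. Then $W$ is also a component of $B_T$. With
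\[\sigma=\frac{\tau}{(n+1)(N+2\tau(a+\beta))},\]
it is enough to prove that
\begin{equation}\label{goal}
\sigma^{n-e}\,L^e\cdot W\leq\mu T^n.
\end{equation}

For $m$ with $Tm\in\mathbb Z$, let $V_m=H^0(X,\fm_x^{Tm}\otimes\OO_X(mL))$. Counting conditions at $x$ gives
\begin{equation}\label{count}
\dim V_m\geq(L^n-\mu T^n)\frac{m^n}{n!}+O(m^{n-1}).
\end{equation}
If $W=X$, then all $V_m$ are zero, and \eqref{goal} follows.

Assume $W\neq X$. For sufficiently divisible $m$, the base locus of $V_m$ is $B_T$. The set $(W\cap U)\setminus\{x\}$ is dense and open in $W$. So by Lemma \ref{diff}, every member of $V_m$ has multiplicity at least $\sigma m$ along $W$. Let $M_m$ be the moving part of $V_m$ on the blow-up of its base ideal. Lemma \ref{bezout} gives
\begin{equation}\label{drop}
\sigma^{n-e}\,L^e\cdot W\leq L^n-\frac{M_m^n}{m^n}.
\end{equation}
If $L^n\leq\mu T^n$, this proves \eqref{goal}, because $M_m^n\geq0$.

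Otherwise, let $\rho\colon X'\to X$ be the blow-up of $\fm_x$, with exceptional divisor $E$, and put $D=\rho^*L-TE$. For large divisible $m$ we have $V_m=H^0(X',mD)$. By \eqref{count}, $D$ is big and $\vol(D)\geq L^n-\mu T^n$. The image of $\mathrm{Sym}^kV_m$ in $V_{km}$ embeds in $H^0(kM_m)$, and $M_m$ is nef. So for each $\eta>0$, Theorem \ref{fujita} gives
\[M_m^n/m^n\geq L^n-\mu T^n-\eta\]
for all large divisible $m$. Together with \eqref{drop}, this proves \eqref{goal}.
\end{proof}

\section{Proofs of Theorems}
We take the statements of the introduction in their logical order, starting with the smooth case.

\begin{thm}[Theorem \ref{uniform}]
Let $X$ be smooth and projective of dimension $n$, and let $L$ be an ample $\bQ$-divisor with $aL-K_X$ nef, where $a\geq0$. Let $x\in X$ and $\eps=\eps(L;x)$. Then some subvariety $W\ni x$ of dimension $e>0$ has $L^e\cdot W\leq C_n\eps^e(1+a\eps)^{n-e}$.
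\end{thm}
\begin{proof}
The statement does not change if $(L,a)$ is replaced by $(rL,a/r)$, so we may assume that $L$ is Cartier. Choose rational numbers $a'>a$ and $\beta>n/\eps$. The divisor $a'L-K_X$ is ample. By Theorem \ref{jets}(1) and the openness of separation of jets, $\beta\,\eps(L;y)>n$ for all $y$ in a neighbourhood $U$ of $x$. So $U$ consists of $(a',\beta)$-good points, and Proposition \ref{key} applies to every curve through $x$, with $N=n$ and $\mu=1$.

Let $a'\to a$, $\beta\to n/\eps$ and $\tau\to\eps$. For each $e\in\{1,\dots,n\}$, the bound in Proposition \ref{key} tends to
\[2^n\eps^e\big((n+1)(3n+2a\eps)\big)^{n-e},\]
which is strictly less than $C_n\eps^e(1+a\eps)^{n-e}$. A choice of $a'$, $\beta$ and $C$ close enough to the limit gives the required $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{as}]
For (1), use \eqref{upper} and Theorem \ref{uniform} with $a=0$. For (2), Theorem \ref{uniform} with $a=1$ gives $\delta(L;x)\leq C_n(1+\eps(L;x))^n$. Hence $\eps(L;x)>n+s$, and Theorem \ref{jets}(2) applies.
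\end{proof}

\begin{thm}[Theorem \ref{rate}]
Let $L$ be an ample divisor on a projective variety $X$ of dimension $n$. There is $c>0$ such that $\eps(\pi^*L;y)\geq c\,\delta(\pi^*L;y)^{1/n}$ for every finite \'etale morphism $\pi\colon Y\to X$ and every $y\in Y$.
\end{thm}
\begin{proof}
We may assume that $L$ is very ample. Let $C\subseteq Y$ be a curve through $y$, and put $\tau=\pi^*L\cdot C/\mult_yC\geq1$. We show by induction on $n$ that
\[\delta(\pi^*L;y)\leq A\tau^n\]
for a constant $A$ depending only on $X$ and $L$.

If $\pi(C)$ lies in an irreducible component $X_1$ of the singular locus of $X$, we apply the induction hypothesis to $Y\times_XX_1\to X_1$. So assume that $\pi(C)$ meets the smooth locus.

Let $\nu\colon X'\to X$ be the normalization, and let $\ell$ bound the lengths of its fibres. The curve $C$ lifts birationally to a curve $C'$ in a connected component $Y'$ of $Y\times_XX'$. Here $Y'$ is a normal projective variety, \'etale over $X'$. There are at most $\ell$ points $y'\in Y'$ over $y$, and each of them satisfies $\fm_{y'}^\ell\subseteq\fm_y\OO_{Y',y'}$. Computing multiplicities on $C^\nu$, we find such a point $y'\in C'$ with
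\[\mult_yC\leq\ell^2\mult_{y'}C'.\]
Let $L'$ be the pullback of $L$ to $Y'$. Then $\tau'=L'\cdot C'/\mult_{y'}C'$ satisfies $1\leq\tau'\leq\ell^2\tau$.

Fix an integer $a\geq0$ such that $\OO_{X'}(a\nu^*L-K_{X'})$ is globally generated. Its pullback $\OO_{Y'}(aL'-K_{Y'})$ is then globally generated too. All Seshadri constants of $L'$ are at least $1$. So every smooth point of $Y'$ is $(a,n+1)$-good, and $C'$ meets the smooth locus.

The embedding dimension and the multiplicity of $Y'$ at $y'$ are those of a point of $X'$, so they are bounded in terms of $X$. Proposition \ref{key} now gives a subvariety $W'\supseteq C'$ of $L'$-degree at most $A'(\tau')^n$, where $A'$ depends only on $X$ and $L$. Its image in $Y$ is a positive-dimensional subvariety through $y$ of degree at most $A'\ell^{2n}\tau^n$.
\end{proof}

\begin{remark}
The same bound holds for tamely ramified covers, away from the boundary. Fix a normal projective variety $X$, a very ample divisor $L$ and a smooth open subset $X^\circ$. Let $D$ be the divisorial part of $X\setminus X^\circ$, and choose $a\geq0$ with $\OO_X(aL-K_X-D)$ globally generated. Let $\pi\colon Y\to X$ be a finite surjection from a normal variety, \'etale over $X^\circ$ and tame at the generic points of $D$. Then $K_Y+\pi^{-1}(D)_{\mathrm{red}}=\pi^*(K_X+D)$, so all points of $\pi^{-1}(X^\circ)$ are $(a,n+1)$-good. By Proposition \ref{key}, $\eps(\pi^*L;y)\geq c\,\delta(\pi^*L;y)^{1/n}$ at these points, with $c>0$ depending only on $n$ and $a$.
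\end{remark}

To deduce the main theorem, we must remove all curves of bounded degree with a single cover.

\begin{lem}\label{remove}
Assume condition (1) of Theorem \ref{main}. For every $d>0$ there is a cover $\pi\colon Y\to X$ such that every curve $C\subseteq Y$ meeting $\pi^{-1}(S)$ has $\pi^*L\cdot C>d$.
\end{lem}
\begin{proof}
Call a curve on a cover \emph{small} if it has degree at most $d$ and meets the preimage of $S$. Under a morphism of covers, the image of a small curve is small. Suppose that every Galois cover contains a small curve.

For a Galois cover $\pi\colon Y\to X$, let $\mathcal H_Y$ be the closure of the set of small curves in the Hilbert scheme of $Y$. It is projective, because integral curves of bounded degree form a bounded family. Each member of $\mathcal H_Y$ is a connected one-dimensional subscheme of degree at most $d$ which meets $\pi^{-1}(S)$. So it contains a small curve.

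Let $\Sigma_Y\subseteq\mathcal H_X$ be the set of those $Z$ for which $\pi^{-1}(Z)$ contains a small curve. By the last paragraph, it is the projection of the closed set
\[\{(Z,Z')\in\mathcal H_X\times\mathcal H_Y\mid Z'\subseteq\pi^{-1}(Z)\text{ as subschemes}\}.\]
Hence $\Sigma_Y$ is closed. It is non-empty by assumption, and $\Sigma_{Y'}\subseteq\Sigma_Y$ whenever $Y'$ dominates $Y$. The Galois covers form a directed system and $\mathcal H_X$ is Noetherian, so some $Z$ belongs to all $\Sigma_Y$.

Let $Z_1,\dots,Z_k$ be the curves contained in $Z$ which meet $S$. By condition (1), there is a Galois cover $Y$ such that the image of each $\pi_1(Z_j^\nu)$ in the Galois group has order greater than $d$. By Subsection \ref{covers}, every curve of $Y$ over some $Z_j$ has degree greater than $d$. So $Z\notin\Sigma_Y$, a contradiction.
\end{proof}

\begin{thm}[Theorem \ref{main}]
Let $L$ be an ample divisor on a projective variety $X$, and let $S\subseteq X$ be closed and non-empty. The following are equivalent:
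\begin{enumerate}
\item $\pi_1(Z^\nu)\to\pi_1(X)$ has infinite image for every positive-dimensional subvariety $Z$ which meets $S$,
\item for every $R>0$ there is a cover $\pi\colon Y\to X$ with $\eps(\pi^*L;y)\geq R$ for all $y\in\pi^{-1}(S)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $L$ is very ample.

Assume (1). Let $c$ be as in Theorem \ref{rate}, and let $Y$ be given by Lemma \ref{remove} for $d=(R/c)^n$. Let $y\in\pi^{-1}(S)$, and let $W\ni y$ be a positive-dimensional subvariety. Cutting $W$ by the pullbacks of general hyperplanes through $\pi(y)$, we find a curve through $y$ whose degree is at most that of $W$. Hence $\delta(\pi^*L;y)>d$, and Theorem \ref{rate} gives $\eps(\pi^*L;y)\geq R$.

Conversely, suppose that a subvariety $Z$ of dimension $e>0$ meets $S$ and that the image of $\pi_1(Z^\nu)$ has finite order $g$. On any cover, a component $W$ of $\pi^{-1}(Z)$ has degree at most $g$ over $Z$, and it contains a point $y$ over $S$. By \eqref{upper}, $\eps(\pi^*L;y)\leq(g\,L^e\cdot Z)^{1/e}$. So (2) fails.
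\end{proof}

\begin{proof}[Proof of Corollary \ref{virtual}]
Apply Theorem \ref{main} with $S=X$ and $R=2n+s+1$, and then Theorem \ref{jets}(2) and (3).
\end{proof}

\end{document}
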